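\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\l{\lambda}
\def\r{\rho}
\def\D{\Delta}
\def\G{\Gamma}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\osp{\mathfrak{osp}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\0{{\bar 0}}
\def\1{{\bar 1}}
\def\ha{\tfrac{\alpha}{2}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Borel--Weil--Bott theorem for the exceptional Lie superalgebras and for all weights of atypicality one}
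\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the cohomology of every irreducible homogeneous vector bundle on every flag supervariety of $F(4)$, $G(3)$ and $D(2,1;\zeta)$. This settles Manin's problem for the exceptional Lie superalgebras, and removes the restriction to the distinguished Borel subgroup in the theorems of Martirosyan and Coulembier. The same formulae hold for all weights of atypicality one of $\fgl(m|n)$ and $\osp(m|2n)$.
\end{abstract}

\section{Introduction}

In 1981 Yu.~I.~Manin asked for a Borel--Weil--Bott (BWB) theorem for supergroups, that is, for the cohomology of the irreducible homogeneous bundles on flag supervarieties. I.~Penkov \cite{P} found the answer for typical weights. Generic weights were treated by Penkov and V.~Serganova \cite{PS}; see also \cite{C,GN}. For atypical weights the answer depends on the Borel subgroup, and Borel subgroups need not be conjugate: $F(4)$ has six classes of them and $G(3)$ has four.

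For the exceptional Lie superalgebras, the problem has been solved for the {\it distinguished} Borel subgroup. J.~Germoni \cite{Ge} treated the dominant weights of $D(2,1;\zeta)$, and L.~Martirosyan \cite{M} those of $F(4)$ and $G(3)$. K.~Coulembier \cite{C} extended these results to all weights, still for the distinguished Borel subgroup, and did the same for $\osp(m|2)$. Other known cases include the distinguished Borel subgroups in type I \cite{P}, the bundles used by C.~Gruson and Serganova to compute characters \cite{GS}, certain structure sheaves \cite{GGNW,SS1}, and a stable range on super Grassmannians \cite{Sam}. The general problem is largely open; see \cite{SS2}.

We solve the problem for all weights of atypicality one, first for an arbitrary Borel subgroup (Theorem~\ref{borel}) and then for an arbitrary parabolic subgroup (Theorem~\ref{parabolic}). No dominance or genericity is assumed. The superalgebras $F(4)$, $G(3)$, $D(2,1;\zeta)$, $\fgl(m|1)$, $\osp(m|2)$, $\osp(2|2n)$ and $\osp(3|2n)$ have no weights of higher atypicality, so for them the solution is complete. Higher atypicality is not treated here, apart from the vanishing criterion in Lemma~\ref{region}.

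The proof starts from Penkov's even and odd reflections \cite{P} and from induction through a parabolic subgroup whose Levi subgroup contains the atypical root, as in \cite{PS,GS}. The new step is to use the two Borel subgroups of this parabolic subgroup together. Their exact sequences bound the cohomological degrees from opposite sides, and this determines the cohomology inductively along a line of weights. We use neither translation functors nor the classification of blocks.

\section{Main results}

Let $G$ be $GL(m|n)$, or a connected complex supergroup with reductive even part and Lie superalgebra $\osp(m|2n)$, $D(2,1;\zeta)$, $F(4)$ or $G(3)$. We also allow $G$ to be a Levi subgroup of such a supergroup. Fix a maximal torus, with character lattice $\Lambda$, roots $\D=\D_\0\cup\D_\1$ and Weyl group $W$. The invariant form is $(\,,\,)$. All Borel and parabolic subgroups contain the torus.

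For a parabolic subgroup $Q$, let $\D^+(Q)$ be the set of roots of its nilradical. Let $\r_Q$ be half the sum of the even roots in $\D^+(Q)$ minus half the sum of the odd ones. For $\xi\in\Lambda\otimes\R$ put
\begin{gather*}
\D_\xi=\{\b\in\D\mid(\xi,\b)=0\},\\
\ell_Q(\xi)=\#\{\ga\in\D_\0\cap\D^+(Q)\mid\langle\xi,\ga^\vee\rangle<0\}
+\tfrac12\#\{\ga\in\D_\0\cap\D^+(Q)\mid\langle\xi,\ga^\vee\rangle=0\}.
\end{gather*}
We call $\xi$ {\it singular} if $\D_\xi$ contains an even root, and {\it regular} otherwise. The {\it atypicality} of $\xi$ is the largest size of a linearly independent set of pairwise orthogonal isotropic roots in $\D_\xi$. As in \cite{GS,M}, for a finite-dimensional $Q$-module $V$ we write
$$\G_i(G/Q,V)=H^i(G/Q,G\times_QV^*)^*.$$
The one-dimensional module of weight $\l$ is denoted by $C_\l$.

\subsection{Strings and their simple modules}\label{strings}

Let $\a$ be an isotropic root and let $\nu\in\Lambda+\r_B$ be orthogonal to $\a$. (The coset $\Lambda+\r_B$ is the same for all Borel subgroups $B$.) The {\it string} through $\nu$ in the direction $\a$ is the line $\nu+\R\a$, with {\it vertices} $\nu+\Z\a$ and {\it midpoints} $\nu+\ha+\Z\a$. It is {\it nondegenerate} if no root other than $\pm\a$ is orthogonal to the whole line. An {\it $\a$-parabolic} is a parabolic subgroup whose Levi subgroup has roots $\pm\a$ only.

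The regular vertices cut a nondegenerate string into bounded open intervals, which we call {\it cells}. A point $\xi$ of the string is a {\it centre} if $\D_\xi$ has type $\osp(3|2)$ or $D(2,1;\zeta)$, including $\osp(4|2)$. There is at most one centre. If there is one, we call the string {\it symmetric} and the cell containing the centre {\it central}.

Lemma~\ref{base} constructs a midpoint $\eta_*$ and an $\a$-parabolic $P_*$. Number the cells $I_k$, $k\in\Z$, in the direction $\a$, so that $\eta_*\in I_0$. For a symmetric string, $I_0$ is the central cell. For $k\ne0$ let $\nu_k$ be the endpoint of $I_k$ nearer to $I_0$. The same lemma gives a Borel subgroup $B_k$ with
\begin{equation}\label{Bk}
\ell_{B_k}(\nu_k)=0,\qquad \sgn(k)\,\a\in\D^+(B_k).
\end{equation}
For $k\neq0$, let $S_k$ be the simple module of highest weight $\nu_k-\r_{B_k}$ with respect to $B_k$. Let $S_0$ be the simple module of highest weight $\eta_*-\r_{P_*}$ with respect to a Borel subgroup of $P_*$. We will see that these modules are finite-dimensional, and that $S_{-k}\cong S_k$ and $S_0\not\cong S_1$ for a symmetric string. For a non-central cell $I_k$ put
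$$N_k=\begin{cases}S_0\oplus S_1&\text{if the string is symmetric and }k=\pm1,\\ S_k&\text{otherwise.}\end{cases}$$
Replacing $\a$ by $-\a$ only reverses the numbering.

\subsection{The BWB theorem for an arbitrary Borel subgroup}

\begin{theorem}\label{borel}
Let $B$ be any Borel subgroup and let $\l\in\Lambda$ be such that $\nu=\l+\r_B$ has atypicality one. Let $\Sigma_\nu$ be the base of the positive system $\D_\nu\cap\D^+(B)$ of $\D_\nu$. Put $\ell=\ell_B(\nu)$ and $\G_i=\G_i(G/B,C_\l)$.

(1) If $\Sigma_\nu$ contains a non-isotropic root, then $\G_i=0$ for all $i$.

\noindent Otherwise choose $\a\in\Sigma_\nu$. The string through $\nu$ in the direction $\a$ is nondegenerate, and the nonzero groups $\G_i$ are exactly the following.

(2) Let $\nu$ be regular, so that it separates two cells $I_k$ and $I_{k+1}$.
\begin{itemize}
\item[(a)] If neither cell is central, then $\G_\ell$ is an indecomposable extension
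$$0\to N_k\to\G_\ell\to N_{k+1}\to0.$$
It is the maximal finite-dimensional quotient of the $B_{k+1}$-Verma module with top $S_{k+1}$ if $k\ge0$. It is the contragredient dual of the corresponding module for $B_k$ and $S_k$ if $k<0$.
\item[(b)] If $I_k$ is central, then $\G_\ell=S_1$ and $\G_{\ell+1}=S_0$.
\item[(c)] If $I_{k+1}$ is central, then $\G_\ell=S_1$ and $\G_{\ell-1}=S_0$.
\end{itemize}

(3) Let $\nu$ be singular, so that it lies in a cell $I_k$.
\begin{itemize}
\item[(a)] If $I_k$ is not central, then $\G_{\ell-1/2}\cong\G_{\ell+1/2}\cong N_k$.
\item[(b)] If $I_k$ is central, then $\G_{\ell-3/2}\cong\G_{\ell+3/2}\cong S_0$.
\end{itemize}
\end{theorem}

\subsection{The BWB theorem for an arbitrary parabolic subgroup}

Let $Q$ be a parabolic subgroup with Levi subgroup $M$, and let $\a$ be an isotropic root of $M$. Translation by $-\r_Q$ turns a string for $G$ in the direction $\a$ into a string for $M$. We identify the two, and mark the data for $M$ by a superscript.

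\begin{theorem}\label{parabolic}
Let $V$ be a simple finite-dimensional $Q$-module, with highest weight $\l$ for a Borel subgroup $B\subset Q$. Assume that $\nu=\l+\r_B$ has atypicality one, and put $\G_i=\G_i(G/Q,V)$.

(1) If $\nu$ is orthogonal to no isotropic root of $M$, then $\G_i\cong\G_i(G/B,C_\l)$ for all $i$.

\noindent Otherwise let $\a$ be such a root, and consider the string through $\nu$ in the direction $\a$. It is nondegenerate for $M$, and $V\cong S^M_k$ for some $k$. We take $k\ge0$ if the string is symmetric for $M$.

(2) If the string is degenerate for $G$, then $\G_i=0$ for all $i$.

(3) Suppose it is nondegenerate for $G$. Choose a midpoint $\eta\in I_k^M$, let $I_j$ be the cell for $G$ containing $\eta$, and put $s=\ell_Q(\eta)$. The nonzero groups $\G_i$ are exactly the following.
\begin{itemize}
\item[(a)] Let the string be non-symmetric for $M$, or let $k\ge2$. Then $\G_s=N_j$ if $I_j$ is not central, and $\G_{s-1}\cong\G_{s+1}\cong S_0$ if it is.
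\item[(b)] Let the string be symmetric for $M$ and $k=0$. Then $\G_s=S_0$.
\item[(c)] Let the string be symmetric for $M$ and $k=1$. Then either $j=1$ and $\G_s=S_1$, or $j=0$ and $\G_{2s-s_0}=S_0$. Here $s_0$ is the value of $\ell_Q$ at a midpoint in $I_0^M$.
\end{itemize}
\end{theorem}

In particular, the cohomology occupies at most two degrees and has total length at most four.

\subsection{The superalgebras $F(4)$ and $G(3)$}

We use the coordinates and block labels of \cite{M}, with $G_\0$ simply connected. Let $\r$ be the Weyl vector of the distinguished Borel subgroup, whose odd roots have positive $\d$-coordinate, and let $L_\l$ be the simple module of highest weight $\l$ for it. Write $\nu^+$ for the $W$-conjugate of $\nu$ in the dominant Weyl chamber, and $s_\d$ for the reflection in $\d$.

\begin{theorem}\label{FG}
Up to $W$ and the sign of $\a$, the nondegenerate strings are as follows.

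(1) For $F(4)$, take integers $a\ge b\ge1$ with $a\equiv b \pmod 3$, and put $t_1=\frac{2a+b}3$, $t_2=\frac{a+2b}3$, $t_3=\frac{a-b}3$. The string is
$$\xi(c)=(t_1+c,\,t_2-c,\,t_3-c\mid c),$$
with vertices at $c\in\frac12\Z$ and singular points at $c=0,\,-t_1,\,t_2,\,t_3,\,\frac{t_1}2,\,-\frac{t_2}2,\,-\frac{t_3}2$. It is symmetric if and only if $a=b$.

(2) For $G(3)$, take an odd integer $a\ge1$. The string is
$$\xi(c)=\tfrac a2(\e_2-\e_1)+c(\e_1+\e_2+\d),$$
with vertices at $c\in\frac12+\Z$ and singular points at $c=0,\,\pm\frac a2,\,\pm\frac{3a}2$. It is symmetric.

(3) In both cases the centre, if there is one, is $\xi(0)$. If $\xi(0)\notin I_k$ and $\nu$ is the endpoint of $I_k$ nearer to $\xi(0)$, then $S_k=L_{\nu^+-\r}$. If $\xi(0)\in I_k$, then $S_k=L_{\xi(0)-\r}$ for a non-symmetric string, and $S_k=S_0=L_{s_\d\nu_1^+-\r}$ for a symmetric one.
\end{theorem}

Thus in a symmetric block $S_0,S_1,S_2$ are the modules $L_{\l_1},L_{\l_2},L_{\l_0}$ of \cite{M}, and Theorem~\ref{borel} contains the BWB theorems of that paper. Other Borel subgroups show new behaviour. For $F(4)$ with $a=b=2$, the singular vertex $\xi(1)$ lies in $I_1$, so there is a line bundle with the decomposable cohomology $S_0\oplus S_1$ in two consecutive degrees. The structure sheaf gives another example.

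\begin{corollary}\label{structure}
Let $\g=F(4)$ or $G(3)$, and let $B$ be a Borel subgroup not conjugate to the distinguished one. Then $H^i(G/B,\O)=\C$ for $i=0,3$, and $H^i(G/B,\O)=0$ for all other $i$.
\end{corollary}

For $D(2,1;\zeta)$, a computation of $H^\bullet(G/B,\O)$ was announced in \cite{SS1}.

\section{Preliminaries}

\subsection{Modules and parabolic subgroups}

We fix a homomorphism $\Lambda\to\Z_2$ extending the parity of the roots, give each weight space the parity of its weight, and ignore parity shifts. The contragredient dual $V^\vee$ is $V^*$ twisted by the Chevalley automorphism. This duality is exact and fixes the simple modules. The top of a nonzero highest weight module is simple and occurs in it once. Hence such a module is simple if its socle is isomorphic to its top, and in particular if it is self-dual.

The hyperplanes $\ker\b$, $\b\in\D$, divide $\h_\R=\Hom(\Lambda,\R)$ into faces. The face containing $h$ corresponds to the parabolic subgroup with roots $\{\b\mid\b(h)\ge0\}$. Borel subgroups correspond to chambers, and $\a$-parabolics to the faces that are open in $\ker\a$. An $\a$-parabolic $P$ contains two Borel subgroups $B^\pm$, where $\pm\a\in\D^+(B^\pm)$. They satisfy
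$$\r_{B^\pm}=\r_P\mp\ha,\qquad \ell_{B^\pm}=\ell_P.$$

Let $M$ be the Levi subgroup of $Q$. The weight $\r_Q$ is orthogonal to the roots of $M$, and any element of $\Lambda$ orthogonal to these roots is a character of $Q$. For a parabolic subgroup $P\subset Q$,
\begin{equation}\label{add}
\r_P=\r_Q+\r_{P\cap M},\qquad \ell_P(\xi)=\ell_Q(\xi)+\ell_{P\cap M}(\xi-\r_Q).
\end{equation}

\subsection{Small root systems}\label{smallsystems}

Each $\D_\xi$ is the intersection of $\D$ with a subspace, so it is the root system of a Levi subgroup. Its irreducible components belong to simple Lie algebras or to the superalgebras in our list. We use the tables of roots and bases in \cite{K}. Call a base {\it isotropic} if all its roots are isotropic.

\begin{lemma}\label{small}
(1) If some isotropic $\a\in\D_\xi$ is orthogonal to no root of $\D_\xi$ other than $\pm\a$, then $\D_\xi$ has type $\fgl(1|1)$, $\fsl(1|2)$, $\osp(3|2)$ or $D(2,1;\zeta)$. Conversely, in these types every isotropic root has this property.

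(2) If $\xi$ has atypicality one and $\D_\xi$ has an isotropic base, then $\D_\xi$ has type $\fgl(1|1)$, $\fsl(1|2)$ or $D(2,1;\zeta)$.
\end{lemma}

\begin{proof}
In (1) the system is irreducible. For $\fgl(m|n)$, $\osp(m|2n)$, $F(4)$, $G(3)$, the roots orthogonal to $\a$, other than $\pm\a$, are those of $\fgl(m-1|n-1)$, $\osp(m-2|2n-2)$, $\fsl(3)$, $\fsl(2)$ respectively. For $D(2,1;\zeta)$ there are none. Since $\osp(2|2)\cong\fsl(1|2)$ and $\osp(4|2)\cong D(2,1;1)$, this gives (1). In (2) no two simple roots are orthogonal, so the Dynkin diagram is a complete graph with isotropic nodes. Only the three listed types have such a diagram.
\end{proof}

In these four types, the isotropic roots are conjugate up to sign under the Weyl group. We record some further details.

In type $\fsl(1|2)$, an isotropic base $\{\a,\a'\}$ has one positive even root $\ga=\a+\a'$, and $\langle\a,\ga^\vee\rangle=1$. In type $D(2,1;\zeta)$, an isotropic base $\{\a,\a',\a''\}$ has Weyl vector $0$ and positive even roots $\a+\a'$, $\a+\a''$, $\a'+\a''$. The values of $\a$ on their coroots are $1,1,-1$. In both types the isotropic bases form one orbit of the Weyl group. Every other base contains exactly one isotropic root, and each odd reflection exchanges an isotropic base with a non-isotropic one.

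In type $\osp(3|2)$, any $\a$-parabolic $P$ has $\a=\pm(\d-\e)$ and $\D^+(P)=\{\e,2\d,\d,\d+\e\}$ in suitable coordinates. Hence $\r_P=0$, and $\a$ takes values of opposite signs on the coroots of $\e$ and $2\d$.

\section{Structure of the strings}

In this section we fix a nondegenerate string with direction $\a$. By Lemma~\ref{small}(1), $\D_\xi=\{\pm\a\}$ at its regular points. It has finitely many singular points, each of type $\fsl(1|2)$, $\osp(3|2)$ or $D(2,1;\zeta)$.

\begin{lemma}\label{points}
(1) Singular points of type $\fsl(1|2)$ or $D(2,1;\zeta)$ are vertices. Those of type $\osp(3|2)$ are midpoints.

(2) If there is no centre, the stabilizer of the line in $W$ is trivial. If $\xi_*$ is a centre, it is the only one, and the stabilizer is $\{1,w_*\}$, where $w_*(\xi_*+t\a)=\xi_*-t\a$. Moreover $\sgn(w_*)=(-1)^{2t}$ whenever $\xi_*+t\a$ is a midpoint.

(3) Let $P$ be an $\a$-parabolic and $\nu$ a vertex. Then $\ell_P$ takes integer values at midpoints. If $\nu$ is regular, then $\ell_P(\nu\pm\ha)=\ell_P(\nu)$. If $\nu$ is singular, exactly one of the two systems $\D_\nu\cap\D^+(B^\pm)$ has an isotropic base. If it is the one for $B^+$, then $\ell_P(\nu\pm\ha)=\ell_P(\nu)\mp\frac12$.
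\end{lemma}

\begin{proof}
(1) For an even root $\ga$, either $\ga$ or $\ga/2$ is simple for some Borel subgroup. So for a vertex $\nu$, the number $\langle\nu,\ga^\vee\rangle$ lies in $\Z$ if $\ga/2\notin\D$, and in $\frac12+\Z$ otherwise. Let $\xi=\nu+t\a$ be singular. Take any even $\ga\in\D_\xi$ in the first two types, and $\ga=2\d$ in type $\osp(3|2)$. Then $\langle\a,\ga^\vee\rangle=\pm1$, so $t=\mp\langle\nu,\ga^\vee\rangle$.

(2) If $w$ preserves the line, then $w\a=\pm\a$. If $w\a=\a$, it acts on the line as a translation of finite order. It then fixes a regular point, so $w=1$. Thus the stabilizer has order at most two. A nontrivial element fixes exactly one point $\xi$ of the line, and so lies in the Weyl group of $\D_\xi$. In types $\fgl(1|1)$ and $\fsl(1|2)$, this group does not send $\a$ to $-\a$. In types $\osp(3|2)$ and $D(2,1;\zeta)$, it contains an element acting as $-1$ on $\D_\xi$, which is a product of two and of three reflections respectively. The sign formula now follows from (1).

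(3) Along the line, $\ell_P$ can change only at singular points. At a point of type $\osp(3|2)$ it does not change: the two even roots vanishing there contribute $1$ at the point and on either side of it. The rest follows from (1) and Section~\ref{smallsystems}, since the two positive systems of $\D_\nu$ differ by the odd reflection in $\a$.
\end{proof}

\begin{lemma}\label{base}
There are a midpoint $\eta_*$ and an $\a$-parabolic $P_*$ with the following properties.

(1) If the string is not symmetric, then $\ell_{P_*}(\eta_*)=0$.

(2) If the string has a centre $\xi_*$, then $\eta_*$ lies in the central cell and $\ell_{P_*}(\eta_*)=1$. Moreover, $P_*$ lies in a parabolic subgroup $R$ whose Levi subgroup has root system $\D_{\xi_*}$, and $\eta_*-\r_{P_*}$ is a character of $R$.

(3) For every $k\ne0$ there is a Borel subgroup $B_k$ satisfying \eqref{Bk}.
\end{lemma}

\begin{proof}
Choose a $W$-invariant positive definite scalar product on $\Lambda\otimes\R$, and let $\xi\mapsto\xi^\sharp$ be the resulting isomorphism with $\h_\R$. For an even root $\ga$, the numbers $\ga(\xi^\sharp)$ and $\langle\xi,\ga^\vee\rangle$ have the same sign. Let $\xi_*$ be the point of the line nearest to the origin, so that $\a(\xi_*^\sharp)=0$. If the string is symmetric, this point is fixed by $w_*$ and is therefore the centre.

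(1) Choose a midpoint $\eta_*=\xi_*+t\a$ with $|t|\le\frac12$. All singular points are vertices. Hence $\eta_*^\sharp$ lies in an open Weyl chamber whose closure contains $\xi_*^\sharp$. The point $\xi_*^\sharp$ lies on at most one wall of this chamber, and that wall is not $\ker\a$. So $\ker\a$ meets the open chamber. A general point of the intersection defines $P_*$.

(2) The even roots of $\D_{\xi_*}$ span the same space as $\D_{\xi_*}$. Hence all roots of $\D_{\xi_*}$ vanish on $\xi_*^\sharp$. A general nearby point of their common kernel defines a parabolic subgroup $R$ with $\ell_R(\xi_*)=0$, whose Levi subgroup $M$ has root system $\D_{\xi_*}$. Choose an $\a$-parabolic $P_*\subset R$ and put $\eta_*=\xi_*+\r_{P_*\cap M}$.

In type $\osp(3|2)$ we have $\eta_*=\xi_*$ and $\ell_{P_*}(\eta_*)=1$. In type $D(2,1;\zeta)$ we have $\eta_*=\xi_*\pm\ha$, where $B^\pm$ is the Borel subgroup of $P_*$ giving the isotropic base, and $\ell_{P_*}(\eta_*)=\frac32-\frac12=1$ by Lemma~\ref{points}(3). In both types $\eta_*$ is a midpoint of the central cell. The weight $\eta_*-\r_{P_*}=\xi_*-\r_R$ lies in $\Lambda$ and is orthogonal to the roots of $M$.

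(3) By construction $\nu_k=\xi_*+t\a$ with $\sgn(k)\,t\ge0$. Thus $\sgn(k)\,\a(\nu_k^\sharp)\ge0$. As $\nu_k$ is regular, a general point near $\nu_k^\sharp$ at which $\sgn(k)\,\a$ is positive defines $B_k$.
\end{proof}

\section{Geometric induction}

\subsection{General properties}

When $\xi-\r_Q$ is a character of $Q$, we write
$$\G_i(Q,\xi)=\G_i(G/Q,C_{\xi-\r_Q}).$$
We use the following standard facts; see \cite{P} and \cite[\S\S3--4]{GS}.

\begin{lemma}\label{standard}
Let $d=\dim G_\0/Q_\0$.

(1) The modules $\G_i(G/Q,V)$ are finite-dimensional and vanish unless $0\le i\le d$. Short exact sequences give long exact sequences. The module $\G_0(G/Q,V)$ is the maximal finite-dimensional quotient of $U(\g)\otimes_{U(\mathfrak q)}V$.

(2) $\G_i(wQ,w\xi)\cong\G_i(Q,\xi)$ for $w\in W$.

(3) If $P\subset Q$ and $M$ is the Levi subgroup of $Q$, there is a Leray spectral sequence
$$\G_p\bigl(G/Q,\G_q(M/(P\cap M),V)\bigr)\Rightarrow\G_{p+q}(G/P,V),$$
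natural in $V$ as an object of the derived category of $(P\cap M)$-modules.

(4) $\G_i(Q,\xi)^\vee\cong\G_{d-i}(Q^{op},\xi)$, where $Q^{op}$ is the opposite parabolic subgroup.

(5) If $Q_\0$ is a Borel subgroup of $G_\0$, the $G_\0$-module $\G_i(G/Q,C_\l)$ is a subquotient of
$$\bigoplus_{J\subset\D_\1\cap\D^+(Q)}\G_i(G_\0/Q_\0,C_{\l-\sigma_J}),\qquad \sigma_J=\sum_{\b\in J}\b,$$
and the two have the same Euler characteristic.
\end{lemma}

Part (4) is Serre duality \cite{HW}. Indeed, the Berezinian of $G/Q$ is induced from the character $2\r_Q$, so $\G_i(Q,\xi)^*\cong\G_{d-i}(Q,-\xi)$, and the Chevalley automorphism sends $(Q,-\xi)$ to $(Q^{op},\xi)$. Note also that $\ell_Q+\ell_{Q^{op}}=d$.

The next lemma is Penkov's reflection argument \cite{P}, and holds in any atypicality. For the analogous identifications of Verma modules, see \cite{H}.

\begin{lemma}\label{region}
Let $\nu\in\Lambda+\r_B$.

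(1) The modules $\G_{\ell_B(\nu)+i}(B,\nu)$ depend on $B$ only through $\D_\nu\cap\D^+(B)$.

(2) They all vanish if the base of $\D_\nu\cap\D^+(B)$ contains a non-isotropic root.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be adjacent across $\ker\b$. Apply Lemma~\ref{standard}(3) to the parabolic subgroup they generate. If $\b$ is isotropic and $(\nu,\b)\ne0$, both fibres give the same simple two-dimensional module in degree zero. If $\b$ is not isotropic, we use the BWB theorem for $\fsl(2)$ or $\osp(1|2)$ \cite{P}. When $(\nu,\b)\neq0$, both fibres give the same simple module, in degree $0$ on the side where $\nu$ is dominant and in degree $1$ on the other. When $(\nu,\b)=0$, both give zero.

The chambers with a given set $\D_\nu\cap\D^+(B)$ are those in one convex cone cut out by the roots of $\D_\nu$. A general segment in this cone crosses only hyperplanes $\ker\b$ with $(\nu,\b)\ne0$. This proves (1). A root $\b$ in the base defines a wall of the cone, and so a wall of some chamber in the cone. This proves (2).
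\end{proof}

\subsection{Two exact sequences}

Let $P$ be an $\a$-parabolic and $\nu$ a vertex of a string with direction $\a$. The fibre $P/B^\pm$ has dimension $0|1$. Inducing the weight $\nu-\r_{B^\pm}$ from $B^\pm$ to $P$ gives a non-split extension with quotient $C_{\nu\pm\a/2-\r_P}$ and submodule $C_{\nu\mp\a/2-\r_P}$. Hence we have two long exact sequences
\begin{equation}\label{les}
\cdots\to\G_i(P,\nu\mp\ha)\to\G_i(B^\pm,\nu)\to\G_i(P,\nu\pm\ha)\xrightarrow{\partial^\pm}\G_{i-1}(P,\nu\mp\ha)\to\cdots
\end{equation}
For a midpoint $\eta$, define
$$z=\partial^+\partial^-:\ \G_i(P,\eta)\to\G_{i-1}(P,\eta+\a)\to\G_{i-2}(P,\eta).$$

\begin{lemma}\label{z}
The map $z$ is induced by a nonzero class in $\Ext^2_P(C_\mu,C_\mu)$, where $\mu=\eta-\r_P$. It is a nonzero multiple of the composite $\partial^-\partial^+$ that passes through $\eta-\a$.
\end{lemma}

\begin{proof}
The Levi subgroup $M$ of $P$ has $\m_\0=\h$ and $\m_\1=\g_\a\oplus\g_{-\a}$. Extensions of $M$-modules are computed by the relative cochain complex of $(\m,\m_\0)$ \cite[\S2]{BKN}. For characters of $M$ its differential is zero. So the groups $\Ext^\bullet_M(C_\mu,C_{\mu'})$ are the weight spaces of $S^\bullet(\m_\1^*)=\C[x,y]$, and composition is multiplication. The extensions defining $\partial^+$ and $\partial^-$ have classes $x$ and $y$, up to nonzero scalars. Both composites therefore come from nonzero multiples of $xy$. This class stays nonzero on $P$, since $P\to M$ splits.
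\end{proof}

\begin{lemma}\label{euler}
Let $\eta$ be a midpoint and $\nu$ a regular vertex of a nondegenerate string. Then $\sum_i(-1)^i\ch\G_i(P,\eta)$ and $\sum_i(-1)^i\ch\G_i(B^+,\nu)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $D=\prod_\b(e^{\b/2}+e^{-\b/2})/\prod_\ga(e^{\ga/2}-e^{-\ga/2})$, where $\b$ and $\ga$ run over the odd and the even roots in $\D^+(B^+)$. By Lemma~\ref{standard}(5) and the Weyl character formula, the two sums are
$$D\sum_{w\in W}\sgn(w)\frac{e^{w\eta}}{e^{w\a/2}+e^{-w\a/2}}\qquad\text{and}\qquad D\sum_{w\in W}\sgn(w)e^{w\nu}.$$
After division by $D$, the second is a nonzero entire function on $\h$. We show that the first has a pole along the affine hyperplane $\a=\pi\sqrt{-1}$.

Its residue is a nonzero multiple of the restriction of $\sum_{w\a=\pm\a}\sgn(w)e^{w\eta}$. Exponentials whose exponents are distinct modulo $\C\a$ have linearly independent restrictions. The terms with exponent in $\eta+\C\a$ come from the stabilizer of the line. By Lemma~\ref{points}(2), they contribute $e^\eta$ for a non-symmetric string. For a symmetric string and $\eta=\xi_*+t\a$, they contribute $e^\eta(1+\sgn(w_*)(-1)^{2t})=2e^\eta$. So the residue is nonzero.
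\end{proof}

\section{Cohomology groups for $\a$-parabolics}

Fix a nondegenerate string with direction $\a$. For an $\a$-parabolic $P$ and a midpoint $\eta$, put
$$H_i(P,\eta)=\G_{\ell_P(\eta)+i}(P,\eta).$$
This section proves the following theorem, first for $P=P_*$ and then in general.

\begin{theorem}\label{facet}
Let $\eta\in I_k$. If $I_k$ is not central, then $H_0(P,\eta)=N_k$. If $I_k$ is central, then $H_1(P,\eta)\cong H_{-1}(P,\eta)\cong S_0$. All other groups $H_i(P,\eta)$ vanish.
\end{theorem}

\subsection{Singular points}

\begin{lemma}\label{cell}
If $\eta$ and $\eta'$ are midpoints of the same cell, there are isomorphisms $H_i(P,\eta)\cong H_i(P,\eta')$ that commute with $z$ up to a nonzero scalar.
\end{lemma}

\begin{proof}
We may assume that the two midpoints are $\nu\pm\ha$ for a singular vertex $\nu$. By symmetry, assume that $B^+$ gives the isotropic base in Lemma~\ref{points}(3). Then $\G_\bullet(B^-,\nu)=0$ by Lemma~\ref{region}(2). So
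$$\partial^-:\G_i(P,\nu-\ha)\to\G_{i-1}(P,\nu+\ha)$$
is an isomorphism. The shift in degree agrees with the change in $\ell_P$. Compatibility with $z$ follows from Lemma~\ref{z}.
\end{proof}

The cohomology in the next lemma is an instance of the calculations in \cite{GGNW}. We give a proof because we need the map $z$.

\begin{lemma}\label{centre}
Let $M$ have root system of type $\osp(3|2)$ or $D(2,1;\zeta)$, and let $P\subset M$ be an $\a$-parabolic. Then $\G_i(M/P,\C)=\C$ for $i=0,2$, the other groups vanish, and $z:\G_2\to\G_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $H^i=H^i(M/P,\O)$. Let $\r_\0$ be the Weyl vector of $P_\0$. We apply Lemma~\ref{standard}(5) and the classical BWB theorem.

For $\osp(3|2)$, we have $\r_\0=\d+\e/2$ and $J\subset\{\d,\d+\e\}$. The regular weights $\r_\0-\sigma_J$ are $\pm\r_\0$. They give one trivial module in each of the degrees $0$ and $2$.

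For $D(2,1;\zeta)$, use coordinates in which the odd roots are $(\pm1,\pm1,\pm1)$. After a signed permutation of the coordinates, $P$ is defined by $h=(2,1,1)$. Then $\r_\0=(1,1,1)$ and $J\subset\{(1,1,1),(1,1,-1),(1,-1,1)\}$. The regular weights $\r_\0-\sigma_J$ are
$$(1,1,1),\quad(-1,1,1),\quad(-1,-1,1),\quad(-1,1,-1).$$
They give trivial modules in degrees $0,1,2,2$.

In both cases $M$ acts trivially on every $H^i$. Also $H^0=\C$, $H^i=0$ for $i>2$, and the Euler characteristic is $2$. Consider the spectral sequence
$$\Ext^p_M(\C,H^q)\Rightarrow\Ext_P^{p+q}(\C,\C).$$
We have $\Ext^1_P(\C,\C)=0$, because root vectors act by zero on a module with a single weight. We have $\Ext^2_M(\C,\C)=S^2(\m_\1^*)^{M_\0}=0$, because $\m_\1$ is an irreducible symplectic $M_\0$-module. Hence $H^1=0$, so $H^2=\C$, and the edge map $\Ext^2_P(\C,\C)\to H^2$ is injective. The edge map sends a class to the image of $1$ under the induced map $H^0\to H^2$. By Lemma~\ref{z}, the map dual to $z$ is therefore nonzero.
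\end{proof}

\subsection{Regular vertices}

Let $\nu$ be a regular vertex. By Lemma~\ref{region}(1), the modules
$$K_i^\pm(\nu)=\G_{\ell_B(\nu)+i}(B,\nu),\qquad\text{where }\pm\a\in\D^+(B),$$
do not depend on $B$. By Lemma~\ref{standard}(4),
\begin{equation}\label{dual}
K^-_i(\nu)\cong K^+_{-i}(\nu)^\vee.
\end{equation}

Now let $\nu=\nu_k$ with $k\ge1$. Computing with $B_k$, we see that $K^+_i=0$ for $i<0$. The module $K:=K_0^+$ is the maximal finite-dimensional quotient of the $B_k$-Verma module with top $S_k$. By \eqref{dual}, $K_i^-=0$ for $i>0$. Put $H_i=H_i(P_*,\nu-\ha)$ and $H_i'=H_i(P_*,\nu+\ha)$. By Lemma~\ref{points}(3), the sequences \eqref{les} become
\begin{align}
\cdots\to H'_{i+1}\to H_i\to K_i^+\to H_i'\to H_{i-1}\to\cdots,\label{plus}\\
\cdots\to H_{i+1}\to H'_i\to K_i^-\to H_i\to H'_{i-1}\to\cdots.\label{minus}
\end{align}

\begin{lemma}\label{squeeze}
Let $r\in\{0,1\}$, and assume that $H_i=0$ for $i<-r$. Then $H_i=0$ for $i>r$, $H'_i=0$ for $i\ne0$, and $K_i^+=0$ for $i>r$.

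If $r=0$, then moreover $H_0'=S_k$, the radical of $K$ is $H_0$, and $H_0^\vee\cong H_0$.
\end{lemma}

\begin{proof}
By \eqref{plus}, $H_i'=0$ for $i<0$. Then \eqref{minus} gives $K_i^-=0$ for $i<-r$, and \eqref{dual} gives $K_i^+=0$ for $i>r$. Thus $H'_{i+1}\to H_i$ is surjective for $i>r$, and $H_{i+1}\to H_i'$ is surjective for $i>0$. All groups vanish for large $i$. By descending induction, $H_i=H_i'=0$ for $i>r$. Finally, $H_1'$ is a quotient of $H_2=0$.

If $r=0$, the two sequences reduce to
$$0\to H_0\to K\to H_0'\to0,\qquad 0\to H_0'\to K^\vee\to H_0\to0.$$
By Lemma~\ref{euler}, $H_0'\ne0$. The first sequence shows that $H'_0$ is a highest weight module with top $S_k$. The second shows that its socle is $S_k$. So $H_0'=S_k$, and $H_0$ is the unique maximal submodule of $K$. The dual of the second sequence identifies $H_0^\vee$ with the same submodule.
\end{proof}

\subsection{Induction along the string}

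\begin{lemma}\label{induction}
Theorem~\ref{facet} holds for $P=P_*$. In addition:

(1) For a symmetric string, $z:H_1(P_*,\eta)\to H_{-1}(P_*,\eta)$ is an isomorphism for all midpoints $\eta\in I_0$. Also $S_0\not\cong S_1$ and $S_{-k}\cong S_k$.

(2) For a symmetric string, the nonzero modules $K_i^+(\nu_1)$ are $K_0^+=S_1$ and $K_1^+=S_0$.

(3) If $k\ge1$ and $I_{k-1}$ is not central, then $K_i^+(\nu_k)=0$ for $i\neq0$, and $K_0^+(\nu_k)$ has top $S_k$ and radical $N_{k-1}$.

\noindent Statements (2) and (3) also hold for the reversed string.
\end{lemma}

\begin{proof}
We begin at the vertex $\nu_1$. By Lemma~\ref{cell}, there we have $H_i\cong H_i(P_*,\eta_*)$.

{\it The first step for a non-symmetric string.} Since $\ell_{P_*}(\eta_*)=0$, Lemma~\ref{squeeze} applies with $r=0$. Thus $H_i=0$ for $i\ne0$, and $H_0=\G_0(P_*,\eta_*)$ is a self-dual highest weight module. It is nonzero by Lemma~\ref{euler}, so it is $S_0$. Lemma~\ref{squeeze} also gives the assertions for $I_1$ and $\nu_1$.

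{\it The first step for a symmetric string.} Since $\ell_{P_*}(\eta_*)=1$, Lemma~\ref{squeeze} applies with $r=1$. Let $R$ be as in Lemma~\ref{base}(2), and put $F_p=\G_p(G/R,C_{\eta_*-\r_{P_*}})$. By Lemma~\ref{centre}, the Leray spectral sequence for $P_*\subset R$ has two rows $q=0,2$, both equal to $F_\bullet$. It converges to $H_{p+q-1}$. If $p$ is maximal with $F_p\neq0$, then $H_{p+1}=F_p\ne0$, which forces $p=0$. So, with $E=F_0$,
$$H_1\cong H_{-1}\cong E,\qquad H_0=0.$$
By naturality and Lemmas~\ref{centre} and~\ref{cell}, $z:H_1\to H_{-1}$ is an isomorphism.

The sequences \eqref{plus} and \eqref{minus} now give $K_1^+\cong E\cong K^-_{-1}$, together with
$$0\to K\to H_0'\xrightarrow{\partial^+}E\to0,\qquad 0\to E\xrightarrow{\partial^-}H_0'\to K^\vee\to0.$$
By \eqref{dual}, $E$ is self-dual. Since $z=\partial^+\partial^-$ is invertible, $H_0'=E\oplus K$ and $K\cong K^\vee$. The Euler characteristics for $(P_*,\eta_*)$ and $(B^+,\nu_1)$ are $2\ch E$ and $\pm(\ch K-\ch E)$. By Lemma~\ref{euler}, $E$ and $K$ are nonzero and not isomorphic. Both are self-dual highest weight modules. Therefore $E=S_0$, $K=S_1$ and $H_0'=N_1$.

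{\it The remaining steps.} In both cases the groups $H_i(P_*,\eta)$ for $\eta\in I_1$ vanish for $i\ne0$. We now apply Lemma~\ref{cell}, and Lemma~\ref{squeeze} with $r=0$, at $\nu_2,\nu_3,\dots$ in turn. This proves the assertions for $k\geq0$. The same argument, with $-\a$ in place of $\a$ and the same $P_*$ and $\eta_*$, proves them for $k<0$.

Finally, for a symmetric string we have $w_*\nu_k=\nu_{-k}$ and $w_*\a=-\a$. Hence $K_0^+(\nu_k)\cong K_0^-(\nu_{-k})$ for $k\ge1$. Their tops are $S_k$ and $S_{-k}$.
\end{proof}

\subsection{Change of the parabolic subgroup}

\begin{proof}[Proof of Theorem~\ref{facet}]
It remains to show that $H_i(P,\eta)$ does not depend on $P$. A general segment in $\ker\a$ reduces this to two $\a$-parabolics $P,P'$ whose faces share a face of codimension two in $\h_\R$. Let $Q$ be the parabolic subgroup of that face. Its Levi subgroup $M$ has a root system of rank two, and exactly two $\a$-parabolics, $P\cap M$ and $P'\cap M$. They are opposite.

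The string is nondegenerate for $M$. Lemma~\ref{induction}, applied to $M$, proves the theorem for one of these two subgroups of $M$. Lemma~\ref{standard}(4) then proves it for the other. If $\eta$ lies in a non-central cell $I_k^M$, the Leray spectral sequence and \eqref{add} give
$$H_i(P,\eta)\cong\G_{\ell_Q(\eta)+i}(G/Q,N_k^M)\cong H_i(P',\eta).$$

Otherwise $\eta$ lies in a central cell for $M$. Since the rank is two, $M$ has type $\osp(3|2)$. The centre is then the only singular point for $M$, so it is the only midpoint of its cell. Thus $\eta$ is orthogonal to all roots of $M$. The longest element of the Weyl group of $M$ fixes $\eta$ and exchanges $P$ and $P'$. We conclude by Lemma~\ref{standard}(2).
\end{proof}

\section{Cohomology groups for Borel and parabolic subgroups}

\subsection{Borel subgroups}

\begin{proof}[Proof of Theorem~\ref{borel}]
Part (1) is Lemma~\ref{region}(2). If $\Sigma_\nu$ is isotropic, Lemma~\ref{small} shows that the string is nondegenerate.

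(2) We have $\G_{\ell+i}=K_i^+(\nu)$. If $k\ge0$, then $\nu=\nu_{k+1}$, and Lemma~\ref{induction}(2),(3) give the result. If $k<0$, then $\nu=\nu_k$. The same statements for the reversed string describe $K_i^-(\nu)$, and we apply \eqref{dual}. The module in (a) has a simple top or a simple socle, so it is indecomposable.

(3) Take $P=P_*$. The statement does not depend on the sign of $\a$, so we may assume that $B^+\subset P$ gives an isotropic base of $\D_\nu$. The isotropic bases are conjugate under the stabilizer of $\nu$ in $W$. By Lemmas~\ref{standard}(2) and~\ref{region}(1), we may therefore assume that $B=B^+$.

Put $H_i=H_i(P,\nu+\ha)$, and recall that $\ell_P(\nu+\ha)=\ell-\frac12$. As in Lemma~\ref{cell}, $\partial^-$ is an isomorphism at $\nu$. By Lemma~\ref{z}, it identifies $\partial^+$ with a nonzero multiple of $z$. So \eqref{les} gives
$$0\to\operatorname{coker}(z:H_{i+1}\to H_{i-1})\to\G_{\ell-1/2+i}\to\ker(z:H_i\to H_{i-2})\to0.$$
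If $I_k$ is not central, only $H_0=N_k$ is nonzero. We obtain $N_k$ for $i=0,1$, and zero otherwise. If $I_k$ is central, only $H_{\pm1}=S_0$ are nonzero, and $z:H_1\to H_{-1}$ is invertible by Lemma~\ref{induction}(1). We obtain $S_0$ for $i=-1,2$, and zero otherwise.
\end{proof}

\subsection{Parabolic subgroups}

\begin{lemma}\label{degenerate}
If a degenerate string has a vertex of atypicality one, then $\G_\bullet(P,\eta)=0$ for all $\a$-parabolics $P$ and all midpoints $\eta$.
\end{lemma}

\begin{proof}
All vertices $\nu$ give the same central character, so they all have atypicality one \cite[\S3]{GS}. By Theorem~\ref{borel}, $\G_\bullet(B^\pm,\nu)=0$ for each of them. Hence all maps $\partial^\pm$ are isomorphisms, and $\G_i(P,\eta)\cong\G_{i-2}(P,\eta)$ for all $i\in\Z$. These groups vanish for $i<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parabolic}]
The module $V$ is a quotient of $\G_0(M/(B\cap M),C_\l)$, which is therefore nonzero.

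In case (1), $\l$ is typical for $M$. By Penkov's theorem \cite{P}, a typical line bundle has at most one nonzero cohomology group, and that group is simple. So the fibre cohomology is $V$ in degree zero, and Lemma~\ref{standard}(3) gives (1).

In the other cases we apply Theorem~\ref{borel} to $M$. The base of $\D^M_\nu$ is isotropic, so $\a$ is conjugate up to sign to a root of this base, under the Weyl group of $\D_\nu^M$. Hence the string is nondegenerate for $M$, and $V\cong S_k^M$ for some $k$.

Choose an $\a$-parabolic $P\subset Q$. For a midpoint $\eta$, let $H^M_q(\eta)$ be the groups given by Theorem~\ref{facet} for $P\cap M$. By \eqref{add}, the Leray spectral sequence reads
\begin{equation}\label{leray}
\G_p\bigl(G/Q,H_q^M(\eta)\bigr)\Rightarrow H_{p+q-\ell_Q(\eta)}(P,\eta).
\end{equation}
Its limit is given by Theorem~\ref{facet} if the string is nondegenerate for $G$. Otherwise the limit is zero by Lemma~\ref{degenerate}. We prove (2) and (3) together.

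If the string is not symmetric for $M$, or if $k\ge2$, then $H_0^M(\eta)=V$ is the only nonzero fibre group for $\eta\in I_k^M$. So $\G_p\cong H_{p-s}(P,\eta)$, as claimed.

Now let the string be symmetric for $M$. If it is nondegenerate for $G$, its centre for $M$ is also its centre for $G$, by Lemma~\ref{small}(1). A vertex that is regular for $G$ is regular for $M$. Hence $I_0^M\subset I_0$, and $I_1^M$ lies in $I_0$ or in $I_1$.

Put $F_p=\G_p(G/Q,S_0^M)$. Take $\eta\in I_0^M$, and let $s_0=\ell_Q(\eta)$. Then \eqref{leray} has two rows $q=\pm1$, both equal to $F_\bullet$. Suppose that $F_\bullet\ne0$, with lowest degree $p_0$ and highest degree $p_1$. The two corner terms survive. So the limit has lowest term $F_{p_0}$ in degree $p_0-1-s_0$, and highest term $F_{p_1}$ in degree $p_1+1-s_0$. In the degenerate case it follows that $F_\bullet=0$. In the nondegenerate case the limit is $S_0$ in degrees $\pm1$, so $p_0=p_1=s_0$ and $F_{s_0}=S_0$. This settles $k=0$.

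For $k=1$, take $\eta\in I_1^M$. The only fibre group is $H_0^M(\eta)=S_0^M\oplus V$, so
$$F_p\oplus\G_p\cong H_{p-s}(P,\eta).$$
In the degenerate case this gives $\G_\bullet=0$. If $j=1$, the right side is $S_0\oplus S_1$ in degree $p=s$, and removing $F_\bullet$ leaves $S_1$. If $j=0$, it is $S_0$ in the two degrees $p=s\pm1$. One of them is $s_0$, so the other is $2s-s_0$.
\end{proof}

\section{The exceptional Lie superalgebras $F(4)$ and $G(3)$}

\begin{proof}[Proof of Theorem~\ref{FG}]
In both cases $W$ is transitive on the isotropic roots and contains $-1$.

(1) Take $\a=\frac12(1,-1,-1\mid1)$. Every string has a vertex $(t_1,t_2,t_3\mid0)$ with $t_1=t_2+t_3$. The $t_i$ lie in $\frac12\Z$ and are congruent modulo $\Z$, so they are integers. The even roots orthogonal to $\a$ form a system of type $\fsl(3)$, with base $\e_1+\e_3$, $\e_2-\e_3$. The string is nondegenerate if and only if it is regular for this system. Using its Weyl group, we may assume that $a=t_1+t_3$ and $b=t_2-t_3$ are positive. Using also $-1$ and reversing the string, we may assume that $a\ge b$. Pairing $\xi(c)$ with the even roots gives the singular points.

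(2) Take $\a=\e_1+\e_2+\d$. The vertices lie in $\Z\e_1+\Z\e_2+(\frac12+\Z)\d$. Those orthogonal to $\a$ have the stated form, with $a$ odd. The reflection in $\e_2-\e_1$ changes the sign of $a$. Again the singular points are found by pairing with the even roots.

(3) At a centre $\xi$, the span of the even roots of $\D_\xi$ contains $\a$. So one of them is a multiple of $\d$, and $c=0$. The system $\D_{\xi(0)}$ has type $\osp(3|2)$ for $G(3)$. For $F(4)$ it has type $D(2,1;\zeta)$ if $t_3=0$, and type $\fsl(1|2)$ if $t_3>0$.

Let $B$ be the distinguished Borel subgroup. Whenever $\G_0(B,\nu')$ is nonzero, its top is $L_{\nu'-\r}$. Let $\nu=\xi(c)$ be a regular vertex with $c>0$, and write $\nu^+=w\nu$. Then $w$ fixes $\d$, so $w\a\in\D^+(B)$, and $\ell_B(\nu^+)=0$. By Theorem~\ref{borel}(2), the top of $\G_0(B,\nu^+)$ is $S_k$, where $\nu+\ha\in I_k$. For $c<0$, use $-\a$ instead.

It remains to treat the cell containing $\xi(0)$. For a non-symmetric string, $\Sigma_{\xi(0)}=\{\a,\d-\a\}$ and $\ell_B(\xi(0))=\frac12$, so Theorem~\ref{borel}(3a) applies. For a symmetric string, write $\nu_1^+=w\nu_1$. Then $\ell_B(s_\d\nu_1^+)=1$ and $s_\d w\a$ is negative, so Theorem~\ref{borel}(2c) gives $\G_0(B,s_\d\nu_1^+)=S_0$.
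\end{proof}

\begin{proof}[Proof of Corollary~\ref{structure}]
Consider the string with $a=b=1$ for $F(4)$, or with $a=1$ for $G(3)$. Its central cell is $|c|<\frac32$ or $|c|<\frac52$ respectively. We have $s_\d\nu_1^+=\r$, so $S_0=\C$.

After conjugation, $B$ is obtained from the distinguished Borel subgroup by odd reflections. Each of them adds to the Weyl vector an isotropic root orthogonal to it. By Section~\ref{smallsystems}, all strings through a vertex of a nondegenerate string are conjugate, up to the sign of the direction. Hence $\r_B$ is $W$-conjugate to a vertex of our string.

Let $r\ge1$ be the number of odd roots in $\D^+(B)$ with negative $\d$-coordinate. The isotropic roots with negative $\d$-coordinate form four pairs for $F(4)$ and three pairs for $G(3)$, each pair having as its sum a negative multiple of $\d$. So $r\le4$ or $r\le3$ respectively. The $\d$-coordinate of $\r_B$ is $-\frac32+\frac r2$ or $-\frac52+r$. Thus the vertex lies in the central cell. Since $H^0(G/B,\O)\ne0$, we are in case (3b) of Theorem~\ref{borel}, with $\ell=\frac32$.
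\end{proof}

\end{document}
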